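\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wdim}{\operatorname{w.dim}}

\numberwithin{equation}{subsection}
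\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Discu}[equation]{Discussion}
\theoremstyle{remark}
\newtheorem{Situ}[equation]{Situation}

\title{Polynomial rings over splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a polynomial ring over a splinter need not be a splinter, so the direct summand theorem has no relative version over a general base.
For an excellent local domain $T$ with absolute integral closure $T^+$, we prove that $T^+[t]$ is a splinter if and only if $T$ contains a field or $\dim T\leq 2$.
We also construct, for every prime $p$, a coherent regular local splinter $A$ of mixed characteristic $(0,p)$ and weak global dimension $2$ for which $A[t]$ is not a splinter.
Thus the direct summand theorems of Antieau--Datta and Lyu over valuation rings, the local rings of weak global dimension at most $1$, fail over bases of the next dimension.
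The obstruction comes from the Hodge filtration of a complete family of curves.
\end{abstract}

\maketitle

All rings are commutative, local rings need not be Noetherian, and $p$ is a fixed prime number.
A local domain has \emph{mixed characteristic $(0,p)$} if $p$ is a nonzero element of its maximal ideal.
For an integral domain $A$ we write $A^+$ for the normalization of $A$ in an algebraic closure of $\Frac A$, and we call $A$ \emph{absolutely integrally closed} if $A=A^+$.
We write $\wdim A$ for the weak global dimension of $A$.
For a nonnegatively graded ring $Q$, the ideal generated by the elements of positive degree is $Q_{>0}$.

A ring $A$ is a \emph{splinter} if each finite map $A\to E$ with $\Spec E\to\Spec A$ surjective is pure, that is, universally injective \cite[Def.~5.1.1]{Lyu26}.
A coherent local ring is \emph{regular} if its finitely generated ideals have finite projective dimension \cite{Ber}.

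\section{Introduction}

\subsection{Overview}
The direct summand theorem of Hochster \cite{Hoc73} and Andr\'e \cite{And} says that Noetherian regular rings are splinters.
Its relative form would say that a smooth algebra over a splinter is a splinter.
For Noetherian rings this was proposed by Datta and Tucker \cite{DT}, who proved the \'etale case and reduced the problem to the passage from $A$ to $A[t]$.
Lyu \cite{Lyu22} proved it for Noetherian $\bF_p$-algebras.

There are also positive results over non-Noetherian bases.
Smooth algebras over a valuation ring are splinters by Antieau and Datta \cite[Th.~5.3.2]{AD}.
Lyu \cite[Th.~5.1.3]{Lyu26} extended this to all essentially finitely presented local algebras of finite weak global dimension, and asked whether all coherent regular local rings are splinters \cite[Question~5.1.4]{Lyu26}.

We show that the relative statement is false in mixed characteristic.
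It fails for one polynomial variable, and over two basic classes of splinters: absolute integral closures of Noetherian domains (\S\ref{sec:plus}) and coherent regular rings of weak global dimension $2$ (\S\ref{sec:coherent}).

\subsection{Absolute integral closures}
An absolutely integrally closed domain is a splinter for the trivial reason that its finite covers have sections.
For absolute integral closures of excellent local domains we determine exactly when the property survives adjoining a variable.

\begin{Thm}[=Theorem \ref{thm:classification}]\label{thm:plus-intro}
Let $T$ be an excellent local domain. The following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item\label{intro:splinter} $T^+[t]$ is a splinter.
\item\label{intro:dim} $T$ contains a field, or $\dim T\leq 2$.
\end{enumerate}
The implication \ref{intro:splinter}$\Rightarrow$\ref{intro:dim} holds for all Noetherian local domains.
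\end{Thm}

For example, $\bZ_p[[y,z]]^+[t]$ is not a splinter.
This can be phrased with Noetherian rings only: for some finite extension domain $T'$ of $\bZ_p[[y,z]]$, there is a finite system of linear equations over $T'[t]$ that is solvable in a finite extension domain of $T'[t]$, but is not solvable in $T''[t]$ for any finite extension domain $T''$ of $T'$.

Mixed characteristic is essential here.
A polynomial ring over any splinter domain containing a field is a splinter (Corollary \ref{cor:equalchar}).

\subsection{Coherent regular rings}
Valuation rings are the local rings of weak global dimension at most $1$.
The theorems of Antieau--Datta and Lyu break down as soon as the base is allowed to have dimension $2$.

\begin{Thm}[=Theorem \ref{thm:coherent}]\label{thm:coherent-intro}
There is a countable local domain $(A,\fm)$ of mixed characteristic $(0,p)$ with the following properties.
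\begin{enumerate}[label=$(\roman*)$]
\item $A$ is coherent and regular, and $\wdim A=2$.
\item $A$ is a splinter.
\item The local ring $A[t]_{(\fm,t)}$ has weak global dimension at most $3$ and is not a splinter.
\end{enumerate}
\end{Thm}

Coherence does not pass to polynomial rings in general \cite{Sou}, and we do not claim that $A[t]_{(\fm,t)}$ is coherent.
So Theorem \ref{thm:coherent-intro} does not answer \cite[Question~5.1.4]{Lyu26} itself.
It shows that the answer is negative for local rings of smooth algebras over coherent regular rings.
Our base rings are not Noetherian, and they do not decide the Noetherian question of \cite{DT} either.

\subsection{The obstruction}
Trace maps split finite covers of normal $\bQ$-algebras, so one does not expect the generic fiber of $A$ to prevent $A[t]$ from being a splinter.
Our main observation is that it can.
Suppose a curve over a characteristic zero localization of $A$ degenerates to the cusp $b^n=x^{2n-1}$, where $n$ is a power of $p$, and put $x=t^n$.
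After rescaling the deformation parameters, $(b-t^{2n-1})/p^{1/n}$ is integral over $A[t]$.
If $A[t]$ is a splinter, this congruence produces a linear functional on the coordinate ring of the curve that cannot be obtained from the trace (\S\ref{sec:criterion}).

By duality, such a functional is a differential with a double pole at infinity.
In \S\ref{sec:obstruction} we build a degeneration out of a complete family of smooth curves, for which this differential would split the Hodge filtration of the family.
That is impossible for degree reasons.

The nonexistence of such differentials in complete families is a classical phenomenon, closely related to the absence of holomorphically varying projective structures; cf.\ \cite{BCFP}.
Lemma \ref{lem:P} is the calculation behind Keel's example of a nef and big line bundle that is not semiample \cite{Kee}.
That splitting statements can detect cohomological properties of singularities in characteristic zero is a theme of Ma's work \cite{Ma}.
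Finally, adjoining generic bases in \S\ref{sec:coherent} is in the spirit of Hochster's generic resolutions of length two \cite{Hoc75}.

\section{Preliminary facts}

\subsection{Purity}\label{subsec:purity}
A ring map $D\to E$ is pure if and only if each finite system of inhomogeneous linear equations over $D$ that has a solution in $E$ has one in $D$ \cite[Tag 058K]{Stacks}.
An integral domain $D$ is a splinter if and only if $D\to D^+$ is pure \cite[Lem.~5.1.2]{Lyu26}.
In particular, splinter domains are normal and their localizations are splinters.
A normal domain containing $\bQ$ is a splinter, by the normalized trace.

\subsection{Krull domains}\label{subsec:Krull}
If a Krull domain is defined by a family of discrete valuation rings of finite character, then its localization at each height one prime belongs to that family \cite[Th.~12.3]{Mat}.
An extension of Krull domains $A\subseteq A'$ \emph{satisfies PDE} if height one primes of $A'$ contract to primes of height at most one.
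This condition is stable under composition.

Over a Krull domain $A$, a complex $0\to A^r\xrightarrow{\sigma}A^a\xrightarrow{\varphi}A^b$ is exact if and only if it is exact over $\Frac A$ and no height one prime contains all $r\times r$ minors of $\sigma$.
Indeed, this is clear for a discrete valuation ring, and $A$ is the intersection of its localizations at height one primes.
Hence the exactness of such a complex is preserved by extensions satisfying PDE.

\subsection{Lifting invariants}
We use geometric reductivity over $\bZ$ in the following form.

\begin{Thm}[{\cite[Prop.~6, Rem.~7, and Th.~12]{FvdK}}]\label{thm:power}
Let the group scheme $G=\GL_{r,\bZ}$ act on a ring $A'$, and let $J$ be a $G$-stable ideal.
Then each element of $(A'/J)^G$ has a positive power in the image of $A'^G$.
\end{Thm}

\section{An obstruction in characteristic zero}\label{sec:obstruction}
In this section we construct a graded $\bQ$-algebra $R$ and a finite $R[x]$-algebra $B$, and show that $B$ has no linear functional of a certain shape (Theorem \ref{thm:obstruction}).
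Pullbacks of sheaves are often denoted by the same letter.

\subsection{Functions with one pole}
We use twice that a vector bundle with a connection on a smooth projective curve in characteristic zero has degree zero.

\begin{Situ}\label{situ:family}
Let $F$ be a number field and $M$ a smooth projective geometrically connected curve over $F$.
Let $f:C\to M$ be a smooth projective family of geometrically connected curves of genus $g\geq2$.
Write $\omega=\omega_{C/M}$ and $\cE=f_*\omega$, and assume $\deg\cE>0$.
Let $C_\eta$ be the generic fiber of $f$.
\end{Situ}

Such families exist over $\mathbf{C}$ by Kodaira \cite{Kod}; see \cite[V.14 and Th.~III.18.2]{BHPV}.
Spreading out and specializing gives one over a number field.
We fix one, and we are free to enlarge $F$.

\begin{Discu}\label{discu:torsors}
Let $\pi:X=C\times_MC\to C$ be the first projection and $\Delta$ the diagonal.
The line bundle $\cL=\cO_X(\Delta)\otimes\pi^*\omega$ is canonically trivial on $\Delta$.
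For $d\geq 2g-1$ the sheaf $\cV_d=\pi_*\cO_X(d\Delta)$ is a vector bundle of rank $d+1-g$ whose formation commutes with base change, and $\cV_d/\cV_{d-1}=\omega^{-d}$ for $d\geq2g$.

For $d\geq 2g+1$, let $P_d\to C$ parametrize the sections of $\cL^d$ on the fibers of $\pi$ that restrict to $1$ on $\Delta$.
It is a torsor under $\cV_{d-1}\otimes\omega^d$.
Let $P\to C$ parametrize the sections of $\cL|_{2\Delta}$ that restrict to $1$ on $\Delta$.
It is a torsor under $\omega$.
Restricting to $2\Delta$ and taking the $d$th root gives a map $P_d\to P$, which is a torsor under $\cV_{d-2}\otimes\omega^d$.
\end{Discu}

\begin{Lem}\label{lem:P}
The torsor $P$ has no section over $C_\eta$.
\end{Lem}
\begin{proof}
Let $\cI$ be the ideal of $\Delta$.
The inverse of a section of $P$ is an $\cO_C$-linear splitting of $\cI/\cI^3\to\cI/\cI^2=\omega$.
Differentiation along the fibers of $\pi$ identifies this map with $\pi_*(\omega_{X/C}|_{2\Delta})\to\omega$, the projection from the first jet bundle of $\omega$ relative to $M$.
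A section over $C_\eta$ would thus give a connection on a line bundle of degree $2g-2\neq0$.
\end{proof}

\begin{Discu}\label{discu:H}
On $C_\eta$, the bundle $\cV_{2g-1}$ is a successive extension of line bundles, and $(\cV_{d-2}/\cV_{2g-1})\otimes\omega^d$ is a successive extension of powers $\omega^i$ with $i\geq2$.
We may therefore fix a power $n\geq 2g+1$ of $p$ such that, for all $d\geq n$, the restriction of $\cV_{d-2}\otimes\omega^d$ to $C_\eta$ is a successive extension of line bundles of degree $>2g-2$.
Enlarge $F$ so that it contains an element $\varpi$ with $\varpi^n=p$.
Put
\[
m=2n-1,\qquad H=P_n\times_C\underbrace{P_m\times_C\cdots\times_CP_m}_{m\text{ factors}},\qquad H'=P_n\times_PP_m.
\]
Repeating the second coordinate gives a $C$-morphism $H'\to H$.
\end{Discu}

\begin{Lem}\label{lem:sections}
The following hold.
\begin{enumerate}[label=$(\roman*)$]
\item\label{sections:H} $\Gamma(H,\cO_H)=F$, and $\Gamma(H,\omega^w)=0$ for $w<0$.
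\item\label{sections:Hprime} The direct image of $\omega$ under $H'\to M$ is $\cE$.
\end{enumerate}
\end{Lem}
\begin{proof}
The functions on a torsor under a vector bundle $\cW$ on $C$ are filtered by polynomial degree, with graded pieces $\Sym^i\cW^\vee$.
In particular, their quotient by $\cO_C$ is torsion-free.
So we may check over $C_\eta$ that a section of $\omega^w$ on the torsor is pulled back from $C$.

For $H$, the bundle $\cW|_{C_\eta}$ is a successive extension of line bundles of positive degree.
Thus $\omega^w\otimes\Sym^i\cW^\vee$ has no nonzero sections on $C_\eta$ if $w\leq0$ and $i>0$.
This gives $\Gamma(H,\omega^w)=\Gamma(C,\omega^w)$ for $w\leq0$, and \ref{sections:H} follows.

For $H'$, there is a surjection $\cW\to\omega$ corresponding to $H'\to P$.
On $C_\eta$ its kernel is a successive extension of line bundles of degree $>2g-2$.
The same degree count shows that any section of $\omega$ on $H'_\eta$ comes from a fiberwise affine map from $P_\eta$ to the total space of $\omega$.
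The linear part of this map is an endomorphism of $\omega|_{C_\eta}$, hence a constant.
If the constant were nonzero, the zero locus of the map would be a section of $P_\eta$, contrary to Lemma \ref{lem:P}.
So the section comes from $C_\eta$, proving \ref{sections:Hprime}.
\end{proof}

\subsection{Differentials of the second kind}
The line bundle $\omega_{X/C}(2\Delta)\otimes\pi^*\omega$ is canonically trivial on $\Delta$.

\begin{Lem}\label{lem:secondkind}
Every section $\psi$ of $\omega_{X/C}(2\Delta)\otimes\pi^*\omega$ on $X\times_CH$ restricts to zero on $\Delta\times_CH$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:sections}\ref{sections:H}, the restriction is a constant $c\in F$.
Let $\cH$ be the first relative de Rham cohomology of $f$.
It carries the Gauss--Manin connection, and sits in the Hodge sequence
\begin{equation}\label{eq:Hodge}
0\to\cE\to\cH\to\cE^\vee\to0.
\end{equation}
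A relative differential whose only pole is along $\Delta$ has residue zero, so it has a de Rham class.
This gives an $\cO_C$-linear map $\pi_*\omega_{X/C}(2\Delta)\to f^*\cH$.
The class of $\xi$ pairs with a regular differential $\gamma$ to give $\pm\operatorname{Res}_\Delta(\gamma\int\xi)$.
Up to sign, the induced map to $f^*\cE^\vee$ is therefore the leading coefficient map $\pi_*\omega_{X/C}(2\Delta)\to\omega^{-1}$ followed by the dual of the evaluation map $f^*\cE\to\omega$.

Pull $\psi$ back to $H'$ and take its de Rham class.
By Lemma \ref{lem:sections}\ref{sections:Hprime} and the projection formula, we get an element of
\[
\Gamma(H',\cH\otimes\omega)=\Gamma(M,\cH\otimes\cE)=\Hom(\cE^\vee,\cH).
\]
By the previous paragraph, its composite with $\cH\to\cE^\vee$ is $\pm c\cdot\operatorname{id}$.
If $c\neq0$, then \eqref{eq:Hodge} splits, and the direct summand $\cE$ of $\cH$ inherits a connection.
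This contradicts $\deg\cE>0$.
\end{proof}

\subsection{The rings $R$ and $B$}

\begin{Discu}\label{discu:RB}
Let $\widetilde H\to H$ be the $\mathbf{G}_m$-torsor of generators of $\omega$.
It is a smooth integral $F$-scheme.
By Lemma \ref{lem:sections}\ref{sections:H},
\[
\Lambda:=\Gamma(\widetilde H,\cO_{\widetilde H})=\bigoplus_{w\geq0}\Gamma(H,\omega^w)
\]
is a nonnegatively graded normal domain with $\Lambda_0=F$.
Let $Y=(X\setminus\Delta)\times_C\widetilde H$, with $\mathbf{G}_m$ acting through $\widetilde H$.
The tautological sections of $\cL^n$ and $\cL^m$ give functions $x,b_1,\ldots,b_m$ on $Y$.
Here $x$ is homogeneous of degree $n$ and has a pole of order $n$ along $\Delta$, and the same holds for each $b_j$ with $m$ in place of $n$.
All of them have leading coefficient $1$ with respect to the tautological cotangent vector.
In particular, $x:Y\to\bA^1_{\widetilde H}$ is finite locally free of degree $n$.

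Let $t$ be the formal $n$th root of $x$ along $\Delta$ with leading coefficient $1$.
It has degree $1$, and $t^{-1}$ is a formal parameter along $\Delta$.
We have expansions
\[
x=t^n,\qquad b_j=t^m+\sum_{i\geq1}\beta_{ij}t^{m-i}\quad(\beta_{ij}\in\Lambda_i).
\]
The characteristic polynomial of $b_j$ over $\bA^1_{\widetilde H}$ is a homogeneous element of $\Lambda[x][Z]$, equal to $\prod_{\zeta^n=1}(Z-b_j(\zeta t))$.
Since $\gcd(m,n)=1$, it reduces to $Z^n-x^m$ modulo $\Lambda_{>0}$.
Thus
\begin{equation}\label{eq:Weierstrass}
b_j^n=x^m+\sum_{kn+lm<mn}\lambda_{jkl}\,x^kb_j^l,\qquad \lambda_{jkl}\in\Lambda_{mn-kn-lm}.
\end{equation}
Let $R$ be the normalization of $F[\lambda_{jkl}]$.
It is a finitely generated graded subalgebra of $\Lambda$ with $R_0=F$.
Dividing \eqref{eq:Weierstrass} by $t^{mn}$ and applying Hensel's lemma in $R[[t^{-1}]]$ shows $\beta_{ij}\in R$.
Put
\[
B=R[x,b_1,\ldots,b_m]\subseteq R((t^{-1})).
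\]
This is a graded $R[x]$-algebra, finite by \eqref{eq:Weierstrass}.
\end{Discu}

\begin{Def}\label{def:I}
For an $R$-algebra $Q$, let $I(Q)\subseteq Q$ be the ideal consisting of the coefficients of $x^1$ in $\phi(b_1)$, as $\phi$ runs over the $R[x]$-linear maps $B\to Q[x]$.
\end{Def}

\begin{Lem}\label{lem:I}
Let $Q$ and $Q'$ be $R$-algebras.
\begin{enumerate}[label=$(\roman*)$]
\item\label{I:linear} An $R$-linear map $Q\to Q'$ takes $I(Q)$ into $I(Q')$.
\item\label{I:colim} The formation of $I(Q)$ commutes with filtered colimits and with localization.
\item\label{I:pure} If $Q\to Q'$ is a pure map of $R$-algebras and $1\in I(Q')$, then $1\in I(Q)$.
\item\label{I:scale} Let $\alpha:R\to Q$ be the structure map and let $c\in Q^\times$. Define $\alpha_c:R\to Q$ by $\alpha_c(r)=c^w\alpha(r)$ for $r\in R_w$. Then $\alpha$ and $\alpha_c$ define the same ideal $I(Q)$.
\end{enumerate}
\end{Lem}
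\begin{proof}
Part \ref{I:linear} is clear, and \ref{I:colim} holds because $B$ is a finitely presented $R[x]$-module.
Fix a presentation.
Once the $x$-degrees of the images of the generators are bounded, a map $\phi$ with coefficient $1$ is a solution of a finite linear system over $R$.
This gives \ref{I:pure}.
For \ref{I:scale}, if $\phi$ is linear with respect to $\alpha_c$, then the map sending $b\in B_w$ to $c^{-w}\phi(b)(c^nx)$ is linear with respect to $\alpha$.
This is a bijection, and it multiplies the relevant coefficient by the unit $c^{n-m}$.
\end{proof}

\begin{Thm}\label{thm:obstruction}
We have $I(R)\subseteq R_{>0}$.
\end{Thm}
\begin{proof}
The module $\Hom_{R[x]}(B,R[x])$ is graded.
If $\phi$ has degree $e$, then the coefficient of $x$ in $\phi(b_1)$ has degree $e+n-1$.
So let $\phi$ have degree $1-n$, and write $\phi(b_1)=cx+r$ with $c\in F$ and $r\in R_n$.
We must show $c=0$.

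Let $U\subseteq\widetilde H$ be the open set where $b_1,\ldots,b_m$ span $\cV_m$.
The differences $b_j-b_1$ are $m-1$ arbitrary vectors in the bundle $\cV_{m-1}$ of rank $m-g$, so the complement of $U$ has codimension $g\geq2$.
For $d>m$ we have $d-n\geq2g$, and hence $\cV_d=x\cV_{d-n}+\cV_{d-1}$ on $\widetilde H$.
It follows that $b_1,\ldots,b_m$ generate $x_*\cO_Y$ over $\bA^1_U$.

Let $K=\Frac R$ and let $L$ be the function field of $\widetilde H$.
The natural map $K((t^{-1}))\otimes_KL\to L((t^{-1}))$ is injective.
Therefore $B\otimes_RL\to\Gamma(Y_L,\cO)$ is injective, and it is surjective by the previous paragraph.
So $\phi$ extends to an $L[x]$-linear map $\Gamma(Y_L,\cO)\to L[x]$.
As $\phi(b_j)\in R[x]$ for all $j$, this is the generic fiber of a map $x_*\cO_{Y_U}\to\cO_{\bA^1_U}$.
By duality for the finite flat morphism $x$ of smooth relative curves, there is a unique relative differential $\psi$ on $Y_U$ with
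\[
\phi(b)\,dx=\Tr(b\psi)\qquad\text{for all }b.
\]
It extends to $Y$, because $Y$ is normal and $Y\setminus Y_U$ has codimension at least $2$.
By uniqueness, it is homogeneous of degree $(1-n)+n=1$.

Expand $\psi=\sum_i\psi_it^{-i}\,dt$ along $\Delta$.
Homogeneity gives $\psi_i\in\Lambda_i$, so $\psi_i=0$ for $i<0$.
Thus $\psi$ has at most a double pole, and it descends to a section of $\omega_{X/C}(2\Delta)\otimes\pi^*\omega$ on $X\times_CH$.
Lemma \ref{lem:secondkind} gives $\psi_0=0$.
On the other hand,
\[
\frac{b_1\psi}{dx}=\frac{\psi_0}{n}\,t^n+(\text{lower powers of }t),
\]
and taking the trace shows $c=\psi_0$.
\end{proof}

\subsection{Reduction to dimension two}

\begin{Cor}\label{cor:surface}
There is a graded $R$-algebra $Q$, which is a nonnegatively graded normal domain of dimension $2$ finitely generated over $Q_0=F$, such that $I(Q)\subseteq Q_{>0}$.
\end{Cor}
\begin{proof}
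A polynomial ring over $R$ in two variables of degree $1$ has all these properties except that its dimension may be larger, by Theorem \ref{thm:obstruction} and Lemma \ref{lem:I}\ref{I:linear}.
So it suffices to start from such a $Q$ of dimension at least $3$ and lower the dimension by one.

Choose $N$ so that $B$ has a graded presentation over $R[x]$ with generators and relations of degree at most $N$, and with $b_1$ among the generators.
The maps $B\to Q[x]$ of degree $1-n$ depend only on $Q/Q_{>N}$, and hence so does the condition $I(Q)\subseteq Q_{>0}$.

Since $Q$ is normal of dimension at least $3$, the module $H^2_{Q_{>0}}(Q)$ has finite length by Grothendieck's finiteness theorem \cite[Exp.~VIII, Cor.~2.3]{SGA2}.
Take $d>N$ such that $Q_d$ generates a $Q_{>0}$-primary ideal and $H^2_{Q_{>0}}(Q)$ vanishes in degrees $\leq N-d$.
For a general $h\in Q_d$, the scheme $W=V(h)\setminus V(Q_{>0})$ is normal by Bertini's theorem in characteristic zero \cite{CGM}.
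Put $Q'=\Gamma(W,\cO_W)$.
As $Q$ has depth at least $2$ at $Q_{>0}$, we have an exact sequence
\[
0\to Q/hQ\to Q'\to H^2_{Q_{>0}}(Q)(-d).
\]
So $Q'$ is finite over $Q/hQ$ and agrees with $Q$ in degrees $\leq N$.
In particular, $Q'$ is nonnegatively graded with $Q'_0=F$.
It follows that $W$ is connected, so $Q'$ is a normal domain.
It has dimension $\dim Q-1$ and satisfies $I(Q')\subseteq Q'_{>0}$.
\end{proof}

\section{From splittings to functionals}\label{sec:criterion}
In this section we connect the ideal $I$, which lives in characteristic zero, with the splinter property at a point of characteristic $p$.
This is where we use that $n$ is a power of $p$.

\subsection{The criterion}

\begin{Thm}\label{thm:criterion}
Let $A$ be a normal domain, let $\fq\subseteq\fm$ be prime ideals with $p\in\fm$, and let $\alpha:R\to A_\fq$ be a ring map.
If $D=A[t]_{(\fm,t)}$ is a splinter, then $I(A_\fq)=A_\fq$.
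\end{Thm}
\begin{proof}
Since $\bQ\subseteq R$, we have $p\notin\fq$.
The element $\alpha(\varpi)$ is integral over $\bZ$ and its $n$th power is $p$, so it lies in $\fm$.
We denote it by $\varpi$ again.
Choose $s\in A\setminus\fq$ with $s\alpha(\lambda_{jkl})\in A$ for all $j,k,l$.
The $\lambda_{jkl}$ have positive degree.
Replacing $\alpha$ by $\alpha_{ps}$ as in Lemma \ref{lem:I}\ref{I:scale}, we may therefore assume
\begin{equation}\label{eq:small}
\alpha(\lambda_{jkl})\in pA\qquad\text{for all }j,k,l.
\end{equation}

Applying $\alpha$ to coefficients gives a ring map $B\to A_\fq((t^{-1}))$, written $b\mapsto\bar b$, with $\bar x=t^n$.
By \eqref{eq:Weierstrass} and \eqref{eq:small}, each $\bar b_j$ is integral over $A[t]$.
As $n$ is a power of $p$, the same equations give
\[
(\bar b_1-t^m)^n\equiv\bar b_1^n-t^{mn}\equiv0\pmod{pA[t,\bar b_1]}.
\]
Hence $u=(\bar b_1-t^m)/\varpi$ is also integral over $A[t]$.
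Thus $E=A[t][\bar b_1,\ldots,\bar b_m,u]$ is a finite extension of $A[t]$, and $D\to E\otimes_{A[t]}D$ is pure by assumption.

Choose generators $e_1,\ldots,e_a$ of the $R[x]$-module $B$ that are monomials in the $b_j$, with $e_1=b_1$.
Let $\sum_ir_{ki}e_i=0$ be finitely many generating relations.
Choose $s'\in A\setminus\fq$ so that all $s'\bar r_{ki}$ lie in $A[t]$.
The linear system
\[
\sum_is'\bar r_{ki}z_i=0\quad\text{for all }k,\qquad z_1-\varpi z_0=t^m
\]
has the solution $(z_0,z_1,\ldots,z_a)=(u,\bar e_1,\ldots,\bar e_a)$ in $E$.
By purity it has a solution in $D$.
Write this solution as $z_i=y_i/h$, with $y_i,h\in A[t]$ and $h(0)\notin\fm$.
Then $e_i\mapsto y_i$ defines an $R[x]$-linear map $\Phi:B\to A_\fq[t]$, and
\[
\Phi(b_1)=ht^m+\varpi y_0.
\]
The coefficient of $t^m$ in $\Phi(b_1)$ is congruent to $h(0)$ modulo $\fm$, so it is a unit of $A_\fq$.

Finally, $A_\fq[t]$ is free over $A_\fq[x]$ with basis $1,t,\ldots,t^{n-1}$.
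Let $\phi:B\to A_\fq[x]$ be the $t^{n-1}$-component of $\Phi$.
Since $t^m=t^{n-1}x$, the coefficient of $x$ in $\phi(b_1)$ is the unit just found.
\end{proof}

\section{Absolute integral closures}\label{sec:plus}
In this section we prove Theorem \ref{thm:plus-intro}.
We start with the counterexamples, which do not depend on \S\ref{subsec:positive}.

\subsection{Dimension at least three}

\begin{Thm}\label{thm:negative}
Let $T$ be a Noetherian local domain of mixed characteristic $(0,p)$ with $\dim T\geq3$.
Then $T^+[t]$ is not a splinter.
\end{Thm}
\begin{proof}
Take a chain of primes $0=\fp_0\subsetneq\fp_1\subsetneq\cdots$ in $T$ of length $\dim T$.
Infinitely many primes lie strictly between $\fp_{i-1}$ and $\fp_{i+1}$, and if $p\notin\fp_{i-1}$, only finitely many of them contain $p$.
Changing $\fp_1$ and then $\fp_2$, we may assume $p\notin\fp_2$.
So $T_{\fp_2}$ is a two-dimensional local $\bQ$-algebra.
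Put $A=T^+$.
By going up, there are primes $\fq\subseteq\fm$ of $A$ such that $\fq$ has height $2$ and lies over $\fp_2$, and $p\in\fm$.

Let $Q$ be as in Corollary \ref{cor:surface}, with a homogeneous system of parameters $s_1,s_2$.
Then $Q$ is a finite extension of $\bQ[s_1,s_2]$.
Send $s_1,s_2$ to a system of parameters of $T_{\fp_2}$.
Since $A_\fq$ is absolutely integrally closed, this extends to a map $Q\to A_\fq$, which makes $A_\fq$ an $R$-algebra.
By Theorem \ref{thm:criterion} and \S\ref{subsec:purity}, it suffices to show $1\notin I(A_\fq)$.

The ring $A_\fq$ is the filtered union of the rings $O=T'_{\fq\cap T'}$, where $T'\subseteq A$ is finite over $T$ and large enough that $O$ contains the image of $Q$.
Each $O$ is a two-dimensional Noetherian local ring with system of parameters $s_1,s_2$.
Let $K\supseteq F$ be a coefficient field of its completion $\widehat O$, and consider
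\[
Q_{Q_{>0}}\longrightarrow Q\otimes_{F[s_1,s_2]}K[[s_1,s_2]]\longrightarrow\widehat O.
\]
The middle ring is the completion of the normal graded ring $Q\otimes_FK$ at its irrelevant ideal, so it is a two-dimensional normal domain.
The first map is faithfully flat.
The second is finite, and it is injective for dimension reasons, so it is pure by \S\ref{subsec:purity}.
Hence $Q_{Q_{>0}}\to O$ is pure.
Now $I(Q)\subseteq Q_{>0}$ and Lemma \ref{lem:I}\ref{I:colim}\ref{I:pure} give $1\notin I(O)$ for all $O$, and so $1\notin I(A_\fq)$.
\end{proof}

\subsection{The remaining cases}\label{subsec:positive}
For an absolutely integrally closed domain $S$, let $\nu:\cX_S\to\bP^1_S$ be the normalization of $\bP^1_S$ in an algebraic closure of its function field.
Then $H^0(\cX_S,\cO)=S$, and each $S$-point of $\bP^1_S$ lifts to $\cX_S$.

\begin{Lem}\label{lem:threepoints}
If $H^1(\cX_S,\cO)$ is a flat $S$-module, then $S[t]$ is a splinter.
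\end{Lem}
\begin{proof}
We first show that $\iota:S=H^1(\bP^1_S,\cO(-2))\to H^1(\cX_S,\cO(-2))$ is pure.
For an $S$-module $N$, write $K(d)=R\Gamma(\cX_S,\cO(d))\otimes_S^LN$.
Then $H^1(K(-2))=H^1(\cX_S,\cO(-2))\otimes_SN$, and $H^0(K(0))=N$ by the flatness assumption.
Let $x_0,x_1$ be homogeneous coordinates.
The Koszul complex on $x_0^2,x_1^2$ gives an exact sequence
\[
N^{\oplus2}\xrightarrow{(x_0^2,\,x_1^2)}H^0(K(2))\longrightarrow H^1(K(-2)),
\]
in which the second map sends $x_0x_1\otimes y$ to $\pm\iota(1)\otimes y$.
If $\iota(1)\otimes y=0$, then
\[
x_0x_1\otimes y=x_0^2\otimes y_0+x_1^2\otimes y_1
\]
for some $y_0,y_1\in N$.
Pulling back along lifts of the points $(1,0)$, $(0,1)$, and $(1,1)$ gives $y_0=0$, $y_1=0$, and $y=0$.
So $\iota$ is pure.

Write $\cO\to\nu_*\cO_{\cX_S}$ as a filtered colimit of maps $\cO\to\cF$ with $\cF$ finitely presented on $\bP^1_S$.
Each map $S\to H^1(\cF(-2))$ is pure, and its target is finitely presented, so it splits.
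By Serre duality,
\[
\Hom(\cF,\cO)=\Hom_S(H^1(\cF(-2)),S),
\]
so $\cO\to\cF$ splits.
Passing to the colimit and restricting to $\bA^1_S$, we see that $S[t]\to S[t]^+$ is pure.
\end{proof}

We combine this with two theorems of Bhatt.
For an integral scheme $Z$, write $Z^+$ for its normalization in an algebraic closure of its function field.

\begin{Thm}\label{thm:Bhatt}
Let $Z$ be an integral scheme, proper and surjective over a Noetherian domain $T$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{Bhatt:p} \textup{(\cite[Th.~1.5]{Bha12})} If $T$ contains $\bF_p$, then $H^1(Z,\cO_Z)$ is killed by pullback along a finite surjective morphism.
\item\label{Bhatt:mixed} \textup{(\cite[\S3]{Bha20})} If $T$ is excellent and local of mixed characteristic $(0,p)$, then the map $T^+/p\to R\Gamma(Z^+,\cO_{Z^+}/p)$ is an isomorphism.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:equalchar}
Let $A$ be a splinter domain containing a field. Then $A[t]$ is a splinter.
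\end{Cor}
\begin{proof}
In characteristic zero this holds because $A[t]$ is normal.
In positive characteristic, put $S=A^+$.
The scheme $\cX_S$ is a limit of integral finite covers of schemes $\bP^1_T$ with $T\subseteq S$ finitely generated.
So $H^1(\cX_S,\cO)=0$ by Theorem \ref{thm:Bhatt}\ref{Bhatt:p}.
Thus both maps in $A[t]\to S[t]\to A[t]^+$ are pure, the second by Lemma \ref{lem:threepoints}.
\end{proof}

\begin{Thm}\label{thm:classification}
Let $T$ be a Noetherian local domain.
If $T^+[t]$ is a splinter, then $T$ contains a field or $\dim T\leq2$.
The converse holds if $T$ is excellent.
\end{Thm}
\begin{proof}
By Theorem \ref{thm:negative} and Corollary \ref{cor:equalchar}, it remains to treat an excellent $T$ of mixed characteristic $(0,p)$ with $\dim T\leq2$.
Put $S=T^+$.
By Lemma \ref{lem:threepoints}, it suffices to show that $H^1(\cX_S,\cO)$ is flat.
By Theorem \ref{thm:Bhatt}\ref{Bhatt:mixed}, multiplication by $p$ is bijective on this module.
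So we only need to show that $H^1(\cX_V,\cO)$ is flat over $V=S_\fq$ for each nonzero prime $\fq$ not containing $p$.

Such a $\fq$ lies over a height one prime of $T$.
By the Krull--Akizuki theorem, $V$ is a filtered union of discrete valuation rings $V_i$ containing $\bQ$.
The scheme $\cX_V$ is a limit of normal schemes $Z_i$, finite over $\bP^1_{V_i}$, with $H^0(Z_i,\cO)=V_i$.
By Abhyankar's lemma, those $Z_i$ whose special fiber is reduced are cofinal.
For these, the special fiber is geometrically reduced and geometrically connected, so its global functions are constant.
This means that $H^1(Z_i,\cO)$ is torsion-free over $V_i$.
The colimit $H^1(\cX_V,\cO)$ is therefore flat over $V$.
\end{proof}

\section{Coherent regular rings}\label{sec:coherent}
In this section we enlarge an integral model of $R$ until the kernel of every matrix is free.
Linear reductivity over $\bQ$ keeps the ideal $I$ proper, and geometric reductivity over $\bZ$ ensures that its zero locus still specializes to characteristic $p$.

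\subsection{Adjoining bases}
Let $A_0$ be the normalization of the $\bZ_{(p)}$-subalgebra of $R$ generated by the ring of integers of $F$ and by a finite set of homogeneous $F$-algebra generators of positive degree.
Then $A_0$ is a countable Noetherian normal domain with $A_0[1/p]=R$.

\begin{Def}
For a domain $A\supseteq A_0$, put $J(A)=A\cap I(A[1/p])$.
We say that $A$ is \emph{obstructed} if $J(A)+pA\neq A$.
\end{Def}

The ring $A_0$ is obstructed.
Indeed, $J(A_0)\subseteq R_{>0}$ by Theorem \ref{thm:obstruction}, and the image of $A_0$ in $R/R_{>0}=F$ is integral over $\bZ_{(p)}$.

\begin{Lem}\label{lem:frames}
Let $A\supseteq A_0$ be a countable obstructed Krull domain, and let $\varphi:A^a\to A^b$ be a linear map.
Then there is a countable obstructed Krull domain $A'\supseteq A$ such that the extension satisfies PDE and $\ker(\varphi\otimes_AA')$ is finite free.
\end{Lem}
\begin{proof}
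Let $K=\Frac A$, let $Z=\ker(\varphi\otimes_AK)$, and let $r=\dim_KZ$.
We may assume $r>0$.
Let $N\cong K[\GL_r]$ be the coordinate ring of the scheme of ordered bases of $Z$.
For a height one prime $\fp$ of $A$, the lattice $Z_\fp=Z\cap A_\fp^a$ is a free direct summand of $A_\fp^a$.
Let $N(\fp)\subseteq N$ be the coordinate ring of its scheme of ordered bases, so that $N(\fp)\cong A_\fp[\GL_r]$.
Put
\[
A'=\bigcap_{\operatorname{ht}\fp=1}N(\fp)\subseteq N.
\]

Let $v_\fp$ be the valuation of $\Frac N$ defined by the prime $\fp N(\fp)$.
Then $N(\fp)=\{h\in N\mid v_\fp(h)\geq0\}$.
A fixed basis of $Z$ is a basis of $Z_\fp$ for all but finitely many $\fp$, so the family $(v_\fp)_\fp$ has finite character and $A'\otimes_AK=N$.
Hence $A'$ is a countable Krull domain, defined by the $v_\fp$ together with the valuations attached to the height one primes of $N$.
By \S\ref{subsec:Krull}, the extension $A\subseteq A'$ satisfies PDE.
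The tautological basis of $Z$ is an $a\times r$ matrix $\sigma$ over $A'$ that is split injective over $N$ and over each $N(\fp)$.
By \S\ref{subsec:Krull} again, its columns form a basis of $\ker(\varphi\otimes_AA')$.

It remains to show that $A'$ is obstructed.
The group scheme $G=\GL_{r,\bZ}$ acts on $N$ by change of basis and preserves each $N(\fp)$.
Since $\bZ[G]$ is a free $\bZ$-module, an intersection of subcomodules is a subcomodule.
So $G$ acts on $A'$, and $A'^G=A'\cap K=A$.
The Reynolds operator is an $A[1/p]$-linear retraction $A'[1/p]\to A[1/p]$, as these rings contain $\bQ$.
Lemma \ref{lem:I}\ref{I:linear} therefore gives
\[
J(A')\cap A=J(A).
\]
The same lemma shows that $I(A'[1/p])$ is stable under $\GL_r(\bQ)$, which is Zariski dense in $G_\bQ$.
Hence $I(A'[1/p])$ and $J(A')$ are $G$-stable.

Suppose $p$ is invertible in $A'/J(A')$.
Its inverse is $G$-invariant.
By Theorem \ref{thm:power}, there are $k>0$ and $y\in A$ with $p^ky-1\in J(A')\cap A=J(A)$.
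This is impossible because $A$ is obstructed.
\end{proof}

\subsection{The example}

\begin{Thm}\label{thm:coherent}
There is a countable coherent regular local domain $(A,\fm)$ of mixed characteristic $(0,p)$ with $\wdim A=2$, such that $A$ is a splinter and $D=A[t]_{(\fm,t)}$ is not.
Moreover, $\wdim D\leq3$.
\end{Thm}
\begin{proof}
There are only countably many matrices over a countable ring.
Applying Lemma \ref{lem:frames} repeatedly, in a diagonal order, we get a chain $A_0\subseteq A_1\subseteq\cdots$ of countable obstructed Krull domains, with all extensions satisfying PDE, such that each matrix over each $A_i$ has finite free kernel over some later $A_j$.
By \S\ref{subsec:Krull}, a basis of this kernel remains a basis at all later stages.
So every matrix over the normal domain $A_\infty=\bigcup_iA_i$ has finite free kernel.

By Lemma \ref{lem:I}\ref{I:colim}, we have $J(A_\infty)=\bigcup_iJ(A_i)$, so $A_\infty$ is obstructed.
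Let $(A,\fm)$ be its localization at a maximal ideal containing $J(A_\infty)+pA_\infty$.
Then $J(A)=J(A_\infty)A$ is a proper ideal.
Let $\fq$ be a minimal prime over it.
Since $A/J(A)$ is $p$-torsion-free, $p\notin\fq$.
Thus $A_\fq$ is an $R$-algebra, and $I(A_\fq)=J(A)A_\fq\neq A_\fq$.
By Theorem \ref{thm:criterion}, $D$ is not a splinter.

Every matrix over $A$ has finite free kernel, so every finitely presented $A$-module has a finite free resolution of length at most $2$.
Hence $A$ is coherent and regular, $\wdim A\leq2$, and $\wdim D\leq\wdim A+1\leq3$.
If $\wdim A\leq1$, then $A$ would be a valuation ring and $D$ would be a splinter by \cite[Th.~5.3.2]{AD}.
So $\wdim A=2$.

Finally, we show that $A$ is a splinter.
The algebra $A^+$ is a filtered colimit of $A$-algebras $E$ that are finitely presented as modules, and $E\otimes_A\Frac A\neq0$ for each of them.
The dual $E^\vee=\Hom_A(E,A)$ is the kernel of a matrix, so it is finite free and nonzero.
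The action of $E$ on $E^\vee$ gives an $A$-algebra map from $E$ to a matrix algebra over $A$.
Taking the $(1,1)$ entry gives an $A$-linear retraction of $A\to E$.
Therefore $A\to A^+$ is pure.
\end{proof}

\end{document}
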